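\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Mx}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Intrinsic quantum relations]
      {A short proof of the intrinsic characterization of quantum relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Weaver showed that the weak* closed bimodules over the commutant of a von
Neumann algebra $\Mx$ correspond to the open sets of pairs of projections in
$\Mx \overline{\otimes} \Bc(l^2)$ which obey three axioms. We derive this
theorem from a single cancellation lemma and the Hahn--Banach theorem. The
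argument makes no use of the openness hypothesis, which therefore follows
from the three axioms.
\end{abstract}

\maketitle

A quantum relation on a von Neumann algebra $\Mx \subseteq \Bc(H)$, in the
sense of Weaver \cite{W}, is a weak* closed $\Mx'$-bimodule
$\Vc \subseteq \Bc(H)$. The main theorem of \cite{W} (Theorem 2.32 there)
describes these objects without reference to $H$. It says that $\Vc$ is
determined by the set $\Rc$ of pairs of projections
$P,Q \in \Mx \overline{\otimes} \Bc(l^2)$ with $P(\Vc \otimes I)Q \neq 0$,
and that the sets $\Rc$ which occur are exactly the open sets satisfying
three axioms (Definition \ref{iqr} below). The theorem underlies the intrinsic
description of quantum metrics in \cite{KW}, and Gonz\'alez-P\'erez quotes it
in the proof of his correspondence between quantum relations and left ideals
of the extended Haagerup tensor product \cite{GP}. We know of no proof in the
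literature other than the original one.

The difficulty lies in showing that every $\Rc$ which satisfies the axioms
comes from a bimodule. Two vectors $v,w \in H \otimes l^2$ determine a pair
of cyclic projections and also a functional
$\omega_{v,w}: A \mapsto \langle (A \otimes I)w,v\rangle$ on $\Bc(H)$. One has
to see that the functional alone decides whether the pair belongs to $\Rc$,
and that the functionals for which it does not form a closed subspace of the
predual. In \cite{W} the first point is established for pairs of vectors which
agree outside a finite dimensional subspace of $l^2$, by a reduction to normal
form in five stages (\cite{W}, Lemma 2.30). The proof is then completed by a
perturbation argument, an approximation result for spectral projections of
weakly convergent nets (\cite{W}, Lemma 2.31), and the openness of $\Rc$.

We replace all of this with one short computation (Lemma \ref{cancel}), which
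concerns an identity $\omega_{v,w} = \sum \omega_{v_n,w_n}$. Moving all terms
to one side and taking a direct sum produces a pair of vectors whose functional
is zero. The axioms dispose of such a pair at once, and the unwanted summands
can then be subtracted off. The case of one term is the first point above,
with no restriction on the vectors. The case of two terms gives linearity, and
the case of infinitely many gives closure. The theorem follows by duality
(Theorem \ref{main}), and since openness is never invoked we find that it is
automatic (Corollary \ref{open}).

Several ingredients are borrowed. The passage to cyclic projections and the
functionals $\omega_{v,w}$, the use of isometries with orthogonal ranges to add
two such functionals, the appeal to the Hahn--Banach theorem, and the routine
verifications in Theorem \ref{main} all follow \cite{W}. Cyclic projections in
$H \otimes l^2$ were used earlier to separate an operator from a bimodule by
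Shulman and Turowska (\cite{ST}, Section 3), in work that builds on Arveson's
\cite{Arv}. Witnessing the vanishing of a tensor by a projection in $\Bc(l^2)$
is a familiar device in the theory of Haagerup tensor products (see, e.g.,
\cite{Mag}), and testing closure on absolutely convergent series is the
classical criterion for completeness of a normed space. What we add is the
cancellation argument and the observation that it applies to infinite sums.
No result of the papers just mentioned is assumed.

Hilbert spaces are complex, inner products are linear in the first variable,
and $H$ may have any dimension.

\tableofcontents

\section{Quantum relations}

\subsection{Basic definitions}
Fix a von Neumann algebra $\Mx \subseteq \Bc(H)$. We write $\Pc$ for the
projection lattice of $\Mx \overline{\otimes} \Bc(l^2)$, with the weak operator
topology, and $[T]$ for the projection onto the closure of the range of an
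operator $T$.

\begin{defi}\label{qr}
(\cite{W}, Definition 2.1)
A weak* closed subspace $\Vc$ of $\Bc(H)$ is called a {\it quantum relation}
on $\Mx$ if $\Mx'\Vc\Mx' \subseteq \Vc$.
\end{defi}

\begin{defi}\label{iqr}
(\cite{W}, Definition 2.24)
Consider the following conditions on a set $\Rc \subseteq \Pc^2$:
\begin{quote}
\noindent (i) $(0,0) \not\in \Rc$;

\noindent (ii) for any nonempty families $\{P_\lambda\}$ and $\{Q_\kappa\}$ in
$\Pc$, the pair $(\bigvee P_\lambda, \bigvee Q_\kappa)$ lies in $\Rc$ if and
only if at least one of the pairs $(P_\lambda,Q_\kappa)$ does;

\noindent (iii) for $P,Q \in \Pc$ and $B \in I \otimes \Bc(l^2)$, the pair
$(P,[BQ])$ lies in $\Rc$ if and only if $([B^*P],Q)$ does.
\end{quote}
If all three hold and $\Rc$ is open, it is called an {\it intrinsic quantum
relation} on $\Mx$.
\end{defi}

\subsection{Standard facts}\label{facts}
We need three textbook facts.

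First, $(\Mx' \otimes I)' = \Mx \overline{\otimes} \Bc(l^2)$, and in particular
$(\Bc(H) \otimes I)' = I \otimes \Bc(l^2)$ (\cite{Tak}, Section IV.1). So for
$v \in H \otimes l^2$ the projection $P_v$ onto the closure of
$(\Mx' \otimes I)v$ belongs to $\Pc$, and it is the least element of $\Pc$
which fixes $v$. For $P \in \Pc$ and $B \in I \otimes \Bc(l^2)$ we have
\begin{equation}\label{cyclic}
P = \bigvee\{P_v: v \in \ran(P)\} \qquad\hbox{and}\qquad [BP_v] = P_{Bv},
\end{equation}
the latter because $B$ commutes with $\Mx' \otimes I$.

Second, the weak* continuous functionals on $\Bc(H)$ form a Banach space
$\Bc(H)_*$ whose dual is $\Bc(H)$. It contains the functionals
$$\omega_{v,w}(A) = \langle (A \otimes I)w,v\rangle
\qquad (v,w \in H \otimes l^2),$$
and every $\omega \in \Bc(H)_*$ can be written as
\begin{equation}\label{balanced}
\omega = \omega_{v,w} \qquad\hbox{with}\qquad \|v\|^2 = \|w\|^2 = \|\omega\|.
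\end{equation}
Indeed, the singular value decomposition of a trace class operator gives
$\omega(A) = \sum s_k \langle A\eta_k,\xi_k\rangle$ with unit vectors
$\xi_k, \eta_k$ and scalars $s_k \geq 0$ whose sum is $\|\omega\|$
(\cite{Tak}, Section II.1). Take $v = \sum \sqrt{s_k}\, \xi_k \otimes e_k$ and
$w = \sum \sqrt{s_k}\, \eta_k \otimes e_k$, where $\{e_k\}$ is the standard
basis of $l^2$.

Third, write $E^\perp \subseteq \Bc(H)$ for the annihilator of
$E \subseteq \Bc(H)_*$ and $\Vc_\perp \subseteq \Bc(H)_*$ for the
preannihilator of $\Vc \subseteq \Bc(H)$. By the Hahn--Banach theorem,
$(E^\perp)_\perp = E$ for every norm closed subspace $E$ and
$(\Vc_\perp)^\perp = \Vc$ for every weak* closed subspace $\Vc$.

\section{Intrinsic characterization}

\subsection{Basic results}
In the next three lemmas $\Rc$ is any subset of $\Pc^2$ which satisfies
conditions (i)--(iii) of Definition \ref{iqr}. It is not assumed to be open.
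For $v,w \in H \otimes l^2$ we write
$$v \perp_\Rc w \qquad\hbox{if}\qquad (P_v,P_w) \not\in \Rc.$$
The first lemma restates the axioms in this notation.

\begin{lemma}\label{basic}
Let $v,w \in H \otimes l^2$, $B \in I \otimes \Bc(l^2)$, and $P,Q \in \Pc$.

\noindent (a) $(P,Q) \not\in \Rc$ if and only if $x \perp_\Rc y$ for all
$x \in \ran(P)$ and $y \in \ran(Q)$.

\noindent (b) $v \perp_\Rc Bw$ if and only if $B^*v \perp_\Rc w$.

\noindent (c) The set $\{x: x \perp_\Rc w\}$ is a closed linear subspace of
$H \otimes l^2$.
\end{lemma}

\begin{proof}
In view of (\ref{cyclic}), parts (a) and (b) are instances of conditions (ii)
and (iii). For part (c), condition (i) gives $0 \perp_\Rc 0$, so
$0 \perp_\Rc w$ by part (b) with $B = 0$. Let
$P_0 = \bigvee\{P_x: x \perp_\Rc w\}$. Then $(P_0,P_w) \not\in \Rc$ by
condition (ii), so part (a) shows that $\{x: x \perp_\Rc w\} = \ran(P_0)$.
\end{proof}

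The key step is the following cancellation lemma.

\begin{lemma}\label{cancel}
Let $v,w,v_n,w_n \in H \otimes l^2$ $(n \geq 1)$, with $\sum \|v_n\|^2$ and
$\sum \|w_n\|^2$ finite. Suppose that $v_n \perp_\Rc w_n$ for all $n$ and that
$\omega_{v,w} = \sum \omega_{v_n,w_n}$. Then $v \perp_\Rc w$.
\end{lemma}

\begin{proof}
Choose isometries $S_0, S_1, \ldots \in I \otimes \Bc(l^2)$ with mutually
orthogonal ranges and put
$$x = S_0v - \sum_{n \geq 1} S_nv_n, \qquad y = S_0w + \sum_{n \geq 1} S_nw_n.$$
Both series converge in norm because their terms are orthogonal. The $S_n$
commute with $\Bc(H) \otimes I$ and satisfy $S_m^*S_n = \delta_{mn}I$, so
$$\omega_{x,y} = \omega_{v,w} - \sum_{n \geq 1} \omega_{v_n,w_n} = 0.$$
Hence the projection $F$ onto the closure of $(\Bc(H) \otimes I)y$ satisfies
$Fx = 0$ and $Fy = y$. It commutes with $\Bc(H) \otimes I$, so it belongs to
$I \otimes \Bc(l^2)$. Since $Fx = 0 \perp_\Rc y$, Lemma \ref{basic} (b) gives
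$x \perp_\Rc Fy = y$.

For $n \geq 1$ we have $v_n \perp_\Rc w_n = S_n^*y$, so $S_nv_n \perp_\Rc y$ by
Lemma \ref{basic} (b). Now Lemma \ref{basic} (c) yields
$$S_0v = \Big(x + \sum_{n \geq 1} S_nv_n\Big) \perp_\Rc y,$$
and therefore $v \perp_\Rc S_0^*y = w$ by Lemma \ref{basic} (b).
\end{proof}

As $0 \perp_\Rc 0$, the lemma also covers finite sums.

\begin{lemma}\label{subspace}
The set $E_\Rc = \{\omega_{v,w}: v \perp_\Rc w\}$ is a norm closed subspace of
$\Bc(H)_*$, and for all $v,w \in H \otimes l^2$ we have
\begin{equation}\label{detect}
v \perp_\Rc w \quad\Leftrightarrow\quad \omega_{v,w} \in E_\Rc.
\end{equation}
\end{lemma}

\begin{proof}
The equivalence (\ref{detect}) is Lemma \ref{cancel} for a sum with one term.
By Lemma \ref{basic} (c), $E_\Rc$ contains $0$ and is stable under scalar
multiplication.

Suppose $\omega_n \in E_\Rc$ and $\sum \|\omega_n\| < \infty$. Using
(\ref{balanced}), write $\sum \omega_n = \omega_{v,w}$ and
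$\omega_n = \omega_{v_n,w_n}$ with $\|v_n\|^2 = \|w_n\|^2 = \|\omega_n\|$.
Then $v_n \perp_\Rc w_n$ by (\ref{detect}), so $v \perp_\Rc w$ by Lemma
\ref{cancel}. Thus $E_\Rc$ contains the sum of every absolutely convergent
series of its elements. In particular it is a subspace. It is closed because
every point of the closure of a subspace is the sum of an absolutely convergent
telescoping series with terms in that subspace.
\end{proof}

\subsection{The correspondence}
We can now prove Weaver's theorem (\cite{W}, Theorem 2.32), with openness
removed from the hypotheses and retained in the conclusion.

\begin{theo}\label{main}
Let $\Mx \subseteq \Bc(H)$ be a von Neumann algebra.

\noindent (a) For every quantum relation $\Vc$ on $\Mx$, the set
$$\Rc_\Vc = \{(P,Q) \in \Pc^2: P(A \otimes I)Q \neq 0
\hbox{ for some } A \in \Vc\}$$
is an intrinsic quantum relation on $\Mx$.

\noindent (b) For every $\Rc \subseteq \Pc^2$ satisfying conditions (i)--(iii)
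of Definition \ref{iqr}, the set
$$\Vc_\Rc = \{A \in \Bc(H): P(A \otimes I)Q = 0
\hbox{ for all } (P,Q) \in \Pc^2 \setminus \Rc\}$$
is a quantum relation on $\Mx$.

\noindent (c) For all such $\Vc$ and $\Rc$ we have $\Vc_{\Rc_\Vc} = \Vc$ and
$\Rc_{\Vc_\Rc} = \Rc$.

\noindent In particular, $\Vc \mapsto \Rc_\Vc$ is a bijection from the quantum
relations on $\Mx$ onto the intrinsic quantum relations on $\Mx$, with inverse
$\Rc \mapsto \Vc_\Rc$.
\end{theo}

\begin{proof}
We will repeatedly use the equivalence
\begin{equation}\label{corner}
P(A \otimes I)Q = 0 \quad\Leftrightarrow\quad
\omega_{v,w}(A) = 0 \hbox{ for all } v \in \ran(P),\ w \in \ran(Q).
\end{equation}

(a) Condition (i) is clear. Condition (ii) follows from (\ref{corner}), since
$\omega_{v,w}(A)$ is a bounded sesquilinear form in $v$ and $w$. For condition
(iii), note that $B \in I \otimes \Bc(l^2)$ commutes with $A \otimes I$, so that
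$P(A \otimes I)[BQ]$ and $[B^*P](A \otimes I)Q$ each vanish precisely when
$P(A \otimes I)BQ = PB(A \otimes I)Q$ does. Finally, the weak and strong
operator topologies coincide on $\Pc$, as one sees by expanding
$\|(P - P')v\|^2$. So for $A \in \Vc$ and $v,w \in H \otimes l^2$ the function
$(P,Q) \mapsto \langle (A \otimes I)Qw,Pv\rangle$ is continuous on $\Pc^2$.
The set $\Rc_\Vc$ consists of the points at which at least one of these
functions is nonzero, so it is open.

(b) By (\ref{corner}) and Lemma \ref{basic} (a), an operator $A$ lies in
$\Vc_\Rc$ if and only if $\omega_{v,w}(A) = 0$ whenever $v \perp_\Rc w$. That is,
\begin{equation}\label{VR}
\Vc_\Rc = (E_\Rc)^\perp,
\end{equation}
and this is a weak* closed subspace. It is a bimodule over $\Mx'$ because
$\Mx' \otimes I$ commutes with every projection in $\Pc$.

(c) Let $\Vc$ be a quantum relation. The ranges of $P_v$ and $P_w$ are the
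closures of $(\Mx' \otimes I)v$ and $(\Mx' \otimes I)w$, so
$P_v(\Vc \otimes I)P_w = 0$ if and only if $\omega_{v,w}$ annihilates
$\Mx'\Vc\Mx' = \Vc$. Since every element of $\Bc(H)_*$ has the form
$\omega_{v,w}$, this shows that
\begin{equation}\label{EV}
E_{\Rc_\Vc} = \Vc_\perp.
\end{equation}
Combining (\ref{VR}) and (\ref{EV}) gives
$\Vc_{\Rc_\Vc} = (\Vc_\perp)^\perp = \Vc$.

Now let $\Rc$ satisfy conditions (i)--(iii) and put $\Rc' = \Rc_{\Vc_\Rc}$.
Since $E_\Rc$ is a norm closed subspace (Lemma \ref{subspace}), the same two
identities give
$$E_{\Rc'} = (\Vc_\Rc)_\perp = ((E_\Rc)^\perp)_\perp = E_\Rc.$$
So the relations $\perp_{\Rc'}$ and $\perp_\Rc$ coincide by (\ref{detect}),
and $\Rc' = \Rc$ by Lemma \ref{basic} (a).
\end{proof}

\begin{coro}\label{open}
Every subset of $\Pc^2$ which satisfies conditions (i)--(iii) of Definition
\ref{iqr} is open, and hence is an intrinsic quantum relation.
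\end{coro}

\begin{proof}
Such a set $\Rc$ equals $\Rc_{\Vc_\Rc}$ by Theorem \ref{main} (c), and this is
open by Theorem \ref{main} (a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arv}
W.\ Arveson, Operator algebras and invariant subspaces, {\it Ann.\ of
Math.\ \bf 100} (1974), 433--532.

\bibitem{GP}
A.\ M.\ Gonz\'alez-P\'erez, A few observations on Weaver's quantum relations,
{\it J.\ Operator Theory \bf 83} (2020), 197--228; arXiv:1602.04004.

\bibitem{KW}
G.\ Kuperberg and N.\ Weaver, A von Neumann algebra approach to quantum
metrics, {\it Mem.\ Amer.\ Math.\ Soc.\ \bf 215} (2012), no.\ 1010, 1--80;
arXiv:1005.0353.

\bibitem{Mag}
B.\ Magajna, Strong operator modules and the Haagerup tensor product,
{\it Proc.\ London Math.\ Soc.\ \bf 74} (1997), 201--240.

\bibitem{ST}
V.\ Shulman and L.\ Turowska, Operator synthesis.\ I.\ Synthetic sets,
bilattices and tensor algebras, {\it J.\ Funct.\ Anal.\ \bf 209} (2004),
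293--331; arXiv:math/0308240.

\bibitem{Tak}
M.\ Takesaki, {\it Theory of Operator Algebras I}, Springer, 1979.

\bibitem{W}
N.\ Weaver, Quantum relations, {\it Mem.\ Amer.\ Math.\ Soc.\ \bf 215} (2012),
no.\ 1010, 81--140; arXiv:1005.0354.

\end{thebibliography}
\end{document}
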